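\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\sign}{sign}

\title{Dynamical Cavity Bounds at All Times and the\\ Absence of Freezing in $k$-XOR-SAT Quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamical cavity method and its backtracking version describe deterministic dynamics on random hypergraphs, but their equations can be solved only for a few time steps. We prove bounds that are uniform in time for the synchronous quench of $k$-XOR-SAT on $d$-regular $k$-uniform hypergraphs. For all but finitely many pairs $d,k\geq3$, the quench never freezes in the thermodynamic limit: a positive fraction of the spins flips at every step. Its energy stays close to zero, and we determine it asymptotically as $d+k\to\infty$. For all but finitely many pairs with $d\geq3$ and $k\geq4$, we also show that the entropy of backtracking attractors stays below $\log2$ by a gap that depends on neither the path length nor the cycle length. The rapid freezing previously reported for even degrees is therefore confined to finitely many such pairs.
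\end{abstract}

\section{Introduction}

The quench is one of the simplest algorithms for a constraint satisfaction problem. It starts from a random assignment, and at each step all variables simultaneously take the value that most of their constraints prefer. On sparse random graphs, the \textit{dynamical cavity method} (DCM) describes the first steps of such a process \cite{Hatchett,Neri,KM}. The \textit{backtracking} version (BDCM) counts the initial conditions that reach a cycle of length $c$ within $p$ steps \cite{BDCM}. Both have a cost exponential in the number of steps, so conclusions about long times have relied on extrapolation.

Maier, Behrens and Zdeborová \cite{MBZ} extended both methods to hypergraphs and studied the quench of $k$-XOR-SAT, or the diluted $p$-spin model. From solutions over about eight steps and from simulations, they proposed a classification by the parity of the degree $d$. For even $d$ and any $k$, the quench should settle quickly into a near fixed point. The BDCM signature of this is that the entropy of the basin of the fixed points tends to $\log2$ as $p$ grows. For odd $d$ and $k\geq4$, the quench should instead wander chaotically near zero energy.

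In this work we control the DCM at all times and the BDCM at all path lengths. Our first result is that the chaotic behaviour is the rule for \textit{both} parities. For all but finitely many $d,k\geq3$, every spin remains unpredictable from its own past forever, and the energy equals its value after one step, to leading order. For instance, when $d=4$ and $k=13$, at least $1/11$ of the spins flip at every step and the energy density never falls below $-0.074$. Our second result, for $k\geq4$, is a large deviation bound on finite hypergraphs whose rate does not deteriorate with time. It gives a uniform gap below $\log2$ for the BDCM entropy.

The closest rigorous work is that of Kanoria and Montanari \cite{KM}, who proved the cavity recursion for majority dynamics on trees and solved it for large degree over a fixed time horizon. We use their construction of subtrees driven by an external input. Exact recursions for general automata on trees are given in \cite{LRW}, and the BDCM has since been extended to replica symmetry breaking in \cite{Jankola}. Chaotic phases of Boolean networks have long been predicted by annealed approximations \cite{DP}. On finite hypergraphs we borrow two known ideas: conditioning a configuration model on local types \cite{BC}, and removing a small set of defects by expansion \cite{SS}. We know of no earlier bound for this quench that is uniform in time.

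Section~\ref{sec:model} defines the model. Section~\ref{sec:method} reduces the DCM to two scalar inequalities. Section~\ref{sec:results} states the results and compares them with \cite{MBZ}. The longer proofs are in the appendices.

\section{The $k$-XOR-SAT Quench on Random Hypergraphs}\label{sec:model}

\subsection{Notation}

\paragraph{Hypergraphs.} Fix $d,k\geq3$. There are $n$ \textit{nodes} with $d$ slots each and $m=nd/k$ \textit{clauses} with $k$ slots each. The $N=nd$ node slots are matched to the clause slots by a uniformly random bijection. A \textit{vertex} is a node or a clause. The hypergraph is simple with probability bounded away from zero, so our results also hold for uniformly random simple hypergraphs. The couplings $J_a\in\{\pm1\}$ are arbitrary but fixed in advance. This covers the ferromagnet, the anti-ferromagnet and the spin glass.

\paragraph{Dynamics.} The initial configuration $\bx^0\in\{\pm1\}^n$ is uniform. Let $\tau=1$ for even $d$ and $\tau=0$ for odd $d$. The quench is
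\begin{equation}\label{eq:dyn}
f^t_{a\to i}=J_a\prod_{j\in a\setminus i}x_j^t,\qquad
x_i^{t+1}=\sign\Big(\tau x_i^t+\sum_{a\ni i}f^t_{a\to i}\Big).
\end{equation}
This is the majority rule of \cite{MBZ}, in which a tie leaves the spin unchanged. The argument of the sign is always odd. If a node occurs twice in a clause, \eqref{eq:dyn} is read slot by slot.

\subsection{Observables}

\paragraph{Energy and attractors.} With $y_a=J_a\prod_{i\in a}x_i$, the energy density is $e(\bx)=-\frac1m\sum_ay_a$. The overlap of two configurations is $q(\bx,\bx')=\frac1n\sum_ix_ix_i'$. For $p\geq0$ and $c\geq1$, the number of $(p,c)$ backtracking attractors and its annealed entropy are
\[
\mathcal N(p,c)=\#\{\bx^0:\bx^{p+c}=\bx^p\},\qquad
s(p,c)=\limsup_{n\to\infty}\tfrac1n\log\E\,\mathcal N(p,c).
\]
The annealed entropy is the quantity that the replica symmetric BDCM evaluates on regular hypergraphs. By Markov's inequality it bounds the typical entropy from above.

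\paragraph{The thermodynamic limit.} All but $o(n)$ nodes have a tree as their neighbourhood of any fixed radius, and disjoint neighbourhoods have independent initial spins. Hence, at fixed times, energies and overlaps converge in probability to their expectations on the infinite regular hypertree. We write $e_t=-\E y_a^t$ for the limiting energy, which is the output of the forward DCM.

On the tree we can choose signs $\xi_i$ with $\prod_{i\in a}\xi_i=J_a$ for all $a$, working outwards from a root. The substitution $x_i\to\xi_ix_i$ then removes the couplings, so there we take $J_a=1$.

\paragraph{Constants.} Put
\begin{equation}\label{eq:const}
\kappa=2^{-(d-1)}\binom{d-1}{\lfloor(d-1)/2\rfloor},\qquad
\gamma=(1+\tau)\kappa,\qquad B=\frac{d-1-\tau}{1+\tau}.
\end{equation}
The usual estimates of central binomial coefficients give $\kappa^2\leq2/(\pi(d-1+\tau))\leq1/d$ and $d\kappa^2\to2/\pi$. Also $\gamma\leq3/4$ and $B\geq1$.

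\section{Bounding the Dynamical Cavity Messages}\label{sec:method}

A DCM message is a probability distribution over trajectories. Instead of computing it, we bound how well the next entry of a trajectory can be predicted from the earlier ones.

\subsection{Driven branches}

Cutting the tree between a node $i$ and a clause $a$ leaves two \textit{branches}. The node branch has input $f^t_{a\to i}$ and output $x_i^t$. The clause branch has input $x_i^t$ and output $f^t_{a\to i}$. A branch is \textit{driven} if its input is a prescribed sequence, and we write that sequence after the symbol $\|$. In both cases the output at time $t$ depends only on the input at times before $t$.

The following is the cavity identity of \cite{KM} in our setting.

\begin{lemma}\label{lem:cut}
Let $v$ be a vertex of the full tree or the root of a driven branch, and call the branches attached to it its children. Condition on their outputs before time $t$, and on $x_v^0$ if $v$ is a node. This determines their inputs before time $t$. The children are then independent. Up to time $t$, each is distributed as the branch driven by its input and conditioned on its observed output.
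\end{lemma}

\begin{proof}
Prescribe the outputs and compute the inputs from the update rule at $v$. By induction on time, the coupled system produces these outputs if and only if every driven child does. In that case the coupled and driven evolutions agree up to time $t$. The events for different children depend on disjoint sets of initial spins.
\end{proof}

Independence clearly persists if we condition further on events inside the individual children.

\subsection{A majority of biased inputs}

Let $f_1,\dots,f_{d-1}$ be independent signs with means $u_1,\dots,u_{d-1}$. For $w=f+\tau x$ with $f,x\in\{\pm1\}$, define $\Phi_w=\E\sign(w+\sum_cf_c)$.

\begin{lemma}\label{lem:maj}
(a) If all $|u_c|\leq u$, then $|\Phi_w|\leq\gamma(1+Bu)$.

(b) If $V=\sum_cu_c^2\leq1$, then, for a number $\kappa_w=\kappa(1+O(1/d))$,
\[
|\Phi_w-\kappa w|\leq2\sqrt V,\qquad
\Big|\Phi_w-\kappa w-\kappa_w\sum_cu_c\Big|\leq V.
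\]
\end{lemma}

\begin{proof}
Let $S_r$ be a sum of $r$ independent signs, and let $\Prob_u$ give each of them mean $u$. For unbiased inputs, symmetry gives $\Phi_w=\kappa w$. The pivotal probability $\kappa_w=\Prob_0(S_{d-2}=-w)$ equals $\kappa$ for odd $d$. For even $d$ it equals $\kappa d/(d-1)$ if $w=0$, and $\kappa(d-2)/(d-1)$ if $w=\pm2$.

(a) By monotonicity and symmetry, $|\Phi_w|\leq g(u):=\E_u\sign(1+\tau+S_{d-1})$. We have $g(0)=\gamma$. For $0\leq u\leq1$,
\[
g'(u)=(d-1)\Prob_u(S_{d-2}=-1-\tau)\leq(d-1)\kappa_{1+\tau}=\gamma B,
\]
because a positive bias lowers the probability of each negative value of the sum.

(b) The Fourier expansion of the sign function gives $\Phi_w=\sum_A\hat F(A)\prod_{c\in A}u_c$. Here $\sum_A\hat F(A)^2=1$, $\hat F(\emptyset)=\kappa w$ and $\hat F(\{c\})=\kappa_w$. By Cauchy--Schwarz, the terms with $|A|\geq1$ total at most $(e^V-1)^{1/2}\leq2\sqrt V$ in absolute value. Those with $|A|\geq2$ total at most $(e^V-1-V)^{1/2}\leq V$.
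\end{proof}

\subsection{A closed recursion}

Define the largest conditional biases of the two kinds of branch,
\[
M_t=\max\big|\E[x^t\mid x^{<t}\,\|\,f]\big|,\qquad
U_t=\max\big|\E[f^t\mid f^{<t}\,\|\,x]\big|.
\]
The maxima run over all inputs and all histories of positive probability.

\begin{lemma}\label{lem:rec}
We have $M_0=0$ and
\begin{equation}\label{eq:rec}
U_t\leq M_t^{k-1},\qquad M_{t+1}\leq\gamma(1+BU_t).
\end{equation}
On the full tree, $|\E[x_i^t\mid x_i^{<t}]|\leq M_t$ and $|e_t|\leq M_t^k$.
\end{lemma}

\begin{proof}
In a clause branch, condition on the outputs of the $k-1$ children before time $t$. This determines $f^{<t}$. By Lemma~\ref{lem:cut}, $f^t$ is then a product of $k-1$ independent signs, each with mean at most $M_t$ in absolute value. Averaging over the children's histories compatible with $f^{<t}$ gives the first inequality.

In a node branch, condition on $x^0$ and on the children's outputs before time $t$. This determines $x^{\leq t}$. The children's outputs at time $t$ are independent, with means at most $U_t$ in absolute value. Lemma~\ref{lem:maj}(a) and averaging give the second inequality.

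The last two claims follow by applying Lemma~\ref{lem:cut} to all $k$ branches at a clause $a\ni i$.
\end{proof}

No correlation has been neglected in \eqref{eq:rec}, since the bounds hold for every history.

\section{Application to Quenches in $k$-XOR-SAT}\label{sec:results}

\subsection{General Phenomenology}

The recursion \eqref{eq:rec} stays bounded away from one whenever
\begin{equation}\label{eq:Lambda}
\Lambda_{d,k}:=B\gamma^{k-1}\frac{(k-1)^{k-1}}{(k-2)^{k-2}}\leq1.
\end{equation}
Appendix~\ref{app:range} checks that $\Lambda_{d,k}<1$ in the first five rows of Table~\ref{tab:range}. The last row needs a separate argument. Only finitely many pairs $d,k\geq3$ lie outside the table.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Degree $d$ & Order $k$ & Classification in \cite{MBZ}\\
\midrule
$3$ & $\geq6$ & chaotic\\
odd, $\geq5$ & $\geq5$ & chaotic\\
odd, $\geq13$ & $\geq4$ & chaotic\\
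even, $\geq4$ & $\geq13$ & freezes\\
even, $\geq190$ & $\geq4$ & freezes\\
$\geq d_0$ & $3$ & logarithmic transient; freezes for even $d$\\
\bottomrule
\end{tabular}
\caption{\textbf{Parameters for which we prove that the quench never freezes in the thermodynamic limit.} Here $d_0$ is an absolute constant.}\label{tab:range}
\end{table}

Some restriction on $d$ and $k$ is necessary. For $k=2$ all cycles have length at most two \cite{GO}. For $d=2$ a satisfied clause stays satisfied forever.

\subsection{The Process at All Times: Forward Dynamical Cavity Method}

Let $\theta=1/2$ for even $d$. For odd $d$, let $\theta=1$ if $k$ is odd and $\theta=0$ if $k$ is even. Thus $\kappa^k\E[y(y+\tau)^k]=\theta\gamma^k$ for a uniform sign $y$.

\begin{theorem}\label{thm:tree}
There is a constant $d_0$ such that the following holds for $d,k\geq3$. If $\Lambda_{d,k}\leq1$, put $M=\gamma(k-1)/(k-2)$. If $k=3$ and $d\geq d_0$, put $M=4\kappa$. In both cases $M<1$, and on the infinite hypertree, for every $t\geq0$,
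\begin{equation}\label{eq:main}
\big|\E[x_i^t\mid x_i^0,\dots,x_i^{t-1}]\big|\leq M,\qquad |e_t|\leq M^k.
\end{equation}
In particular $\Prob(x_i^t\neq x_i^s)\geq(1-M)/2$ for all $s<t$, and almost surely no spin is eventually periodic. Moreover,
\begin{equation}\label{eq:energy}
\sup_{t\geq1}\big|\gamma^{-k}e_t+\theta\big|\longrightarrow0\qquad\text{as }d+k\to\infty.
\end{equation}
\end{theorem}

\begin{proof}
Appendix~\ref{app:three} proves $M_t\leq4\kappa$ and \eqref{eq:energy} for $k=3$ and large $d$.

Suppose that $\Lambda_{d,k}\leq1$, and put $u=1/(B(k-2))$. Then $\gamma(1+Bu)=M$ and $M^{k-1}=\Lambda_{d,k}u\leq u$. We have $u<1$ unless $(d,k)=(4,3)$, which is excluded since $\Lambda_{4,3}=9/4$. So $M<1$. Induction in \eqref{eq:rec} gives $M_t\leq M$ and $U_t\leq M^{k-1}$ for all $t$.

In both cases Lemma~\ref{lem:rec} now gives \eqref{eq:main}. Any prescribed trajectory of length $t$ has probability at most $((1+M)/2)^t$. There are only countably many eventually periodic sequences, so together they have probability zero.

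It remains to prove \eqref{eq:energy} for $k\geq4$. When $d+k$ is large, \eqref{eq:Lambda} holds and $U_t\leq4\gamma^{k-1}$. Condition on $x_j^{\leq t}$ for all $j$ in a clause $a$. The spins $x_j^{t+1}$ are then independent. Since $f^t_{a\to j}=y_a^tx_j^t$, Lemma~\ref{lem:maj}(b) shows that their means are
\[
\kappa x_j^t(y_a^t+\tau)+\epsilon_j,\qquad |\epsilon_j|\leq\epsilon:=8\sqrt d\,\gamma^{k-1}.
\]
Multiplying these means and averaging gives
\[
\big|e_{t+1}+\kappa^k\E[y_a^t(y_a^t+\tau)^k]\big|\leq\gamma^k\big((1+\epsilon/\gamma)^k-1\big).
\]
From $\gamma\leq\min(3/4,2/\sqrt d)$ we get $k\epsilon/\gamma\leq16k\gamma^{k-3}\to0$. Finally, $y_a^t$ has bias at most $M^k\to0$, so the second term on the left is $\gamma^k(\theta+o(1))$. All errors are uniform in $t$.
\end{proof}

\paragraph{The first step determines the energy.} One has exactly $e_1=-\theta\gamma^k$, so to leading order the quench gains nothing afterwards. For $d=3$ and $k=7$ this value is $-1/128\approx-0.00781$. The DCM value reported in \cite{MBZ} after six steps is $-0.00785$.

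For odd $d$ and even $k$, the map $J\to-J$, $\bx^t\to(-1)^t\bx^t$ preserves \eqref{eq:dyn} and reverses every $y_a^t$. As $e_t$ does not depend on $J$, we get $e_t=0$ for all $t$. This explains the exact zeros found in \cite{MBZ}.

\paragraph{Even degree does not imply freezing.} For $d=4$ and $k=13$ we have $M=9/11$, which gives the figures quoted in the introduction. There is no conflict with the data of \cite{MBZ}, which for $d=4$ cover $k\leq6$. It is the extrapolation to every $k$ that fails.

\paragraph{The limit of large degree.} For $k=3$ and even $d\to\infty$, Theorem~\ref{thm:tree} gives $e_t\sim-4(2/(\pi d))^{3/2}$ uniformly in $t\geq1$. The energy on the scale of the fully connected model is proportional to $\sqrt d\,e_t$, and so it tends to \textit{zero}. From degrees up to $22$, the authors of \cite{MBZ} inferred that the quench remains above the glass threshold at large $d$, and suggested frozen structures as the cause. We confirm the first statement, but at large $d$ the spins do not freeze at all.

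\subsection{Attractors of the Process: Backtracking Dynamical Cavity Method}

Theorem~\ref{thm:tree} concerns typical initial conditions. It would still allow the fraction that reaches an attractor within $p$ steps to be $e^{-\delta_pn}$ with $\delta_p\to0$. The BDCM entropy would then tend to $\log2$. The next result excludes this.

\begin{theorem}\label{thm:finite}
There is a constant $d_1$ with the following property. Suppose that $d\geq3$ and $k\geq17$, or that $d\geq d_1$ and $k\geq4$. Then there is $\delta=\delta(d,k)>0$ such that, for all large $n$ and all couplings, with probability at least $1-e^{-\delta n}$,
\[
|e(\bx^t)|\leq\tfrac1{10}\quad\text{and}\quad|q(\bx^s,\bx^t)|\leq\tfrac56
\qquad\text{for all }0\leq s<t\leq\tfrac15\log_2n.
\]
Consequently
\begin{equation}\label{eq:gap}
\sup_{p\geq0,\;c\geq1}s(p,c)\leq\log2-\delta.
\end{equation}
\end{theorem}

The consequence follows from $\E\,\mathcal N(p,c)=2^n\Prob(\bx^{p+c}=\bx^p)$. The same gap holds if we count approximate cycles with few changing spins, or arbitrary trajectories that reach energy below $-1/10$. The time horizon does not depend on $d$ or $k$. When $dk$ is large, it extends well beyond the time at which neighbourhoods stop being trees.

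\paragraph{Idea of the proof.} We reveal the trajectories carried by the edges one step at a time. The hypergraph remains uniform among those compatible with what has been revealed, so \eqref{eq:rec} holds up to sampling errors. On the exponential scale these errors can affect a small positive fraction of the edges at every step, and we must prevent them from accumulating. We therefore flag the affected edges and reveal the flags as well. Unflagged edges obey a version of \eqref{eq:rec} that tolerates four arbitrary inputs, and expansion makes the flagged set shrink. Appendix~\ref{app:finite} gives the full proof.

\section{Conclusion}

We bounded the dynamical cavity messages of the $k$-XOR-SAT quench uniformly in time. For all but finitely many $d,k\geq3$, whatever the parity of $d$, the quench remains in a disordered state of nearly zero energy in the thermodynamic limit. For all but finitely many of the pairs with $k\geq4$, the backtracking entropy has a uniform gap below $\log2$.

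Several questions remain. On finite hypergraphs we reach only time $\frac15\log_2n$. We therefore do not prove the exponentially long transients observed in \cite{MBZ} for odd degree, and we do not exclude a collapse at a larger multiple of $\log n$. We have not proved \eqref{eq:gap} for $k=3$. The constants $d_0$ and $d_1$ are not explicit, and we have not optimized Table~\ref{tab:range}. In particular it omits $(d,k)=(3,4)$ and $(3,5)$, which appear chaotic in \cite{MBZ}.

\appendix

\section{The Range of the Explicit Criterion}\label{app:range}

Direct evaluation gives
\[
\Lambda_{3,6}=\frac{3125}{4096},\qquad\Lambda_{5,5}=\frac34,\qquad
\Lambda_{4,13}=\frac{9^{12}}{11^{11}}=\frac{282429536481}{285311670611}.
\]
The bound on $\kappa$ after \eqref{eq:const} gives $\Lambda_{d,4}<3.43/\sqrt{d-1}$ for odd $d$ and $\Lambda_{d,4}<13.72/\sqrt d$ for even $d$. These are below one for $d\geq13$ and $d\geq190$ respectively.

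Put $c_K=K^K/(K-1)^{K-1}$. This sequence is log-concave, with $c_4/c_3<3/2$ and $c_5/c_4<4/3$. Since $\gamma\leq3/4$, the quantity $\Lambda_{d,k}$ decreases in $k$ from $k=5$ on. For $d\neq4$ we have $\gamma\leq5/8$, so it decreases from $k=4$ on. Finally,
\[
\frac{\Lambda_{d+2,k}}{\Lambda_{d,k}}=
\frac{d+1}{d-1}\Big(\frac d{d+1}\Big)^{k-1}\ \ (d\text{ odd}),\qquad
\frac{\Lambda_{d+2,k}}{\Lambda_{d,k}}=
\frac d{d-2}\Big(\frac{d+1}{d+2}\Big)^{k-1}\ \ (d\text{ even}).
\]
For $k\geq5$ both ratios are at most one. This follows from Bernoulli's inequality when $d\neq4$, and from $(6/5)^4>2$ when $d=4$. The first five rows of Table~\ref{tab:range} follow. In particular $\Lambda_{d,13}<1$ for every $d\geq3$.

\section{Clauses of Order Three}\label{app:three}

For $k=3$ the recursion \eqref{eq:rec} does not close, because it allows all the incoming biases at a node to have the same sign. We recover the cancellation between them by averaging over the last two time steps.

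Throughout, $d$ is large, constants in $O(\cdot)$ are absolute, $x^{-1}=0$, and histories at negative times are empty. We prove by induction on $t$ that $U_s\leq16/d$ for all $s\leq t$, and that every driven clause branch satisfies
\begin{equation}\label{eq:hyp}
\big|\E[f^t\mid f^{\leq t-3}\,\|\,x]-2\tau\kappa^2x^{t-1}\big|\leq d^{-5/4}.
\end{equation}
Both hold at $t=0$, where $f^0$ is uniform. Assume that they hold at time $t$.

\paragraph{Node branches.} Take a node branch with input $g$, output $x$, and children with outputs $f_c$. Let $h$ consist of $x^0$ and all $f_c^{\leq t-3}$ when $t\geq2$, and let $h$ be empty otherwise. Together with $g^{\leq t-3}$, it determines $x^{\leq t-2}$.

By Lemmas~\ref{lem:cut} and~\ref{lem:maj}(a), the mean of $x^{t-1}$ given $h$ is $O(d^{-1/2})$. So is the mean of $x^t$ given $h$ and $x^{t-1}$. Each possible value of $(x^{t-1},x^t)$ therefore has conditional probability at least $1/5$.

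Fix such a value. The input to the children is now fixed up to time $t$. Let $\mathbb Q$ be the law under which they are independent, driven by this input, and conditioned on their part of $h$. Put $u_c=\E[f_c^t\mid f_c^{<t}\,\|\,x]$. Under $\mathbb Q$ the $u_c$ are independent and bounded by $16/d$, so their sum has variance $O(1/d)$. By \eqref{eq:hyp},
\[
\E_{\mathbb Q}\sum_cu_c=zx^{t-1}+R,\qquad z=2\tau(d-1)\kappa^2\leq\frac4\pi,\qquad|R|\leq d^{-1/4}.
\]
By causality, $R$ is a function of $h$ and $x^{\leq t-1}$ only.

By Lemma~\ref{lem:cut}, the true law given $(h,x^{t-1},x^t)$ is $\mathbb Q$ conditioned on the event that the outputs $f_c^{<t}$ reproduce the chosen spins. This event has $\mathbb Q$-probability at least $1/5$. By Cauchy--Schwarz, conditioning on it changes the mean of $\sum_cu_c$ by $O(d^{-1/2})$. Lemma~\ref{lem:maj}(b), with $V\leq256/d$, now gives
\begin{equation}\label{eq:star}
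\E[x^{t+1}\mid h,x^{t-1},x^t\,\|\,g]=\kappa\big(g^t+\tau x^t+A\big)+O(1/d),\qquad A=zx^{t-1}+R.
\end{equation}
Since $2+4/\pi<4$, averaging over $h$ gives $M_{t+1}\leq4\kappa$. Then \eqref{eq:rec} gives $U_{t+1}\leq16/d$.

\paragraph{Clause branches.} Take a clause branch with input $x_0$ and children $1,2$, and condition on their data $h_1,h_2$. This determines $x_l^{\leq t-2}$ for $l=1,2$, and hence $f^{\leq t-2}$.

By Lemma~\ref{lem:cut} and the bias bounds above, the spins $x_l^{t-1},x_l^t$ are within total variation $O(d^{-1/2})$ of independent uniform signs. (For $t=0$ the $x_l^{-1}$ are zero.) Write $\langle\cdot\rangle$ for the uniform average over these spins. Given them, $x_1^{t+1}$ and $x_2^{t+1}$ are independent, with means \eqref{eq:star} in which $g_1^t=x_0^tx_2^t$ and $g_2^t=x_0^tx_1^t$. Among the averaged spins, $A_l$ depends only on $x_l^{t-1}$. Thus
\begin{align*}
\E[f^{t+1}\mid h_1,h_2\,\|\,x_0]
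&=\kappa^2\big\langle(x_0^tx_2^t+\tau x_1^t+A_1)(x_0^tx_1^t+\tau x_2^t+A_2)\big\rangle+O(d^{-3/2})\\
&=\kappa^2\big(2\tau x_0^t+\langle A_1\rangle\langle A_2\rangle\big)+O(d^{-3/2}).
\end{align*}
We have $|\langle A_l\rangle|\leq d^{-1/4}$, so the right side is $2\tau\kappa^2x_0^t+O(d^{-3/2})$. For large $d$ the error is below $d^{-5/4}$. Averaging over $h_1,h_2$ given $f^{\leq t-2}$ proves \eqref{eq:hyp} at time $t+1$, which completes the induction.

\paragraph{The energy.} Apply the same argument to the three branches at a clause of the full tree, with $y=x_1^tx_2^tx_3^t$. It gives
\[
-e_{t+1}=\kappa^3\,\E\Big\langle\prod_{l=1}^3\big(x_l^t(y+\tau)+A_l\big)\Big\rangle+O(d^{-2}).
\]
A product of one or two of the $x_l^t$ has uniform mean zero given $y$. So the terms with exactly one or two factors $A_l$ vanish. The term with three such factors averages to $O(d^{-3/4})$. Hence $e_{t+1}=-\gamma^3(\theta+O(d^{-1/2}))$, uniformly in $t$. \qed

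\section{Finite Hypergraphs}\label{app:finite}

We prove Theorem~\ref{thm:finite}. Put $\Delta=\max(d,k)$ and $T=\lfloor\frac15\log_2n\rfloor$. Constants may depend on $d$ and $k$.

\subsection{Tolerating arbitrary inputs}

We choose numbers $\bar M<M<5/6$ and $\bar U<U\leq1/11$, and tolerances $(r_{\rm node},r_{\rm cl})$, with two properties.
\begin{enumerate}
\item[(P1)] If all but at most $r_{\rm node}$ of the $d-1$ inputs satisfy $|u_c|\leq U$, then $|\Phi_w|\leq\bar M$.
\item[(P2)] If all but at most $r_{\rm cl}$ of $k-1$ independent signs have absolute mean at most $M$, then their product has absolute mean at most $\bar U$.
\end{enumerate}

For $k\geq17$ take the tolerances $(0,4)$, with $U=1/(11B)$ and $\bar M=12\gamma/11\leq9/11$. Lemma~\ref{lem:maj}(a) gives (P1). Since $\bar M^{12}=U\Lambda_{d,13}<U$, we can choose $M\in(\bar M,5/6)$ with $\bar U:=M^{12}<U$. Then (P2) holds because $k-5\geq12$.

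For $k\geq4$ and large $d$ take the tolerances $(4,0)$, with $U=1/d$. Fix the values of the four unrestricted inputs. If the others are unbiased, the majority has absolute mean at most $\Prob_0(|S_{d-5}|\leq6)=O(d^{-1/2})$. The Fourier bound in Lemma~\ref{lem:maj}(b) holds for any sign-valued function, and shows that biases of at most $1/d$ change this mean by at most $2/\sqrt d$. So (P1) holds with $\bar M=C/\sqrt d$ for an absolute constant $C$. Take $M=2\bar M$ and $\bar U=M^3$. All requirements hold once $d$ exceeds an absolute constant $d_1$.

The side of the bipartite incidence graph with tolerance four is called the \textit{tolerant side}.

\subsection{Revealing the trajectories}

We first reveal $\bx^0$. Then we run rounds $x^0,f^0,x^1,f^1,\dots,x^T,f^T$, in which nodes and clauses send in turn. Each sending slot has a \textit{letter}, made of a value and a binary flag. The value is $x_i^t$ or $f^t_{a\to i}$. For each receiving slot we reveal the letter of its partner, but not the partner's identity. The \textit{record} of a slot lists the letters that it has sent and received, so matched slots have equal records. The number of possible records in any round is at most
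\[
L:=4^{2T+2}\leq16n^{4/5}.
\]

In a given round, a \textit{class} consists of the sending slots with the same previous record and the same current flag. Its \textit{bias} is the average of their values. An unflagged slot is \textit{exceptional} if the absolute bias of its class exceeds $M$ in a node round, or $U$ in a clause round. A slot, and the letter it sends, is \textit{bad} if the slot is flagged or exceptional.

There are no flags in the first round. Afterwards, a slot is flagged if more than $r$ of the \textit{other} slots of its vertex received a bad letter in the previous round. Here $r$ is the tolerance of that vertex.

Whether a received letter is bad can be read from the receiver's record and the class biases. So the letters sent in each round are determined by the information already revealed. By induction, the bijections that produce a given revealed history are exactly those that preserve its records. Given the history, the bijection is therefore \textit{uniform among those that preserve records}.

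\begin{lemma}\label{lem:exc}
For each $\eta>0$ there is $c_1>0$ such that, for large $n$, with probability at least $1-e^{-c_1n}$ no round has more than $\eta n$ exceptional slots.
\end{lemma}

\begin{proof}
The first round has one class, whose bias is the magnetization of $\bx^0$. It is covered by Hoeffding's inequality.

Now condition on the history before a round $\rho$. In that round, each receiving slot draws a letter without replacement from the urn of senders with its record. These slots send in round $\rho+1$. For such a slot $\omega$, let $\ell_\omega$ be its record after round $\rho$, and let $z_\omega$ be the value it sends. Let $(\bar b,b)$ be $(\bar M,M)$ if round $\rho+1$ is a node round, and $(\bar U,U)$ otherwise. For a fixed function $\sigma$ from records to $\{-1,0,1\}$, put
\[
Y_\sigma=\sum_{\omega\text{ unflagged in round }\rho+1}\big(\sigma(\ell_\omega)z_\omega-\bar b\,|\sigma(\ell_\omega)|\big).
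\]
The contribution of a vertex depends only on the letters it draws, and is at most $2\Delta$ in absolute value.

Suppose first that a vertex draws its letters independently, with replacement. Condition on the letter drawn at $\omega$ and on the flags of the other letters. This fixes $\ell_\omega$, fixes which letters are bad, and so fixes the flag of $\omega$. The other values remain independent, and each has the bias of its class as its mean. If $\omega$ is unflagged, (P1) or (P2) gives $|\E z_\omega|\leq\bar b$. The expected contribution of the vertex is thus at most zero.

At one vertex, drawing with and without replacement differ in total variation by at most $\sum_\omega\Delta/n_\omega$, where $n_\omega$ is the size of the urn of $\omega$. Summed over all vertices, this is at most $\Delta L$. Hence $\E Y_\sigma\leq4\Delta^2L=o(n)$.

Exchanging the partners of two slots changes $Y_\sigma$ by at most $8\Delta$. Expose the partners one at a time, and couple the possible continuations by such an exchange. Azuma's inequality then gives
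\[
\Prob(Y_\sigma\geq\E Y_\sigma+\lambda)\leq\exp\big(-\lambda^2/(128\Delta^2N)\big).
\]
There are at most $3^L=e^{o(n)}$ functions $\sigma$. So, except with exponentially small probability, $Y_\sigma<(b-\bar b)\eta n$ for all of them.

If round $\rho+1$ had more than $\eta n$ exceptional slots, we could take $\sigma$ to be the sign of the bias on their classes and zero elsewhere. This would give $Y_\sigma>(b-\bar b)\eta n$. A union bound over the rounds completes the proof.
\end{proof}

\subsection{Expansion}

Let $S$ be a set of vertices on the tolerant side. A vertex $v$ on that side is \textit{supported} by $S$ if five distinct edges at $v$ each continue, through a second edge at their other end, to a vertex of $S$.

\begin{lemma}\label{lem:exp}
For each sufficiently small $\beta>0$ there is $c_2>0$ such that, for large $n$, with probability at least $1-e^{-c_2n}$ every $S$ with $|S|\leq\beta n$ supports fewer than $3\beta n/4$ vertices.
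\end{lemma}

\begin{proof}
Put $\alpha=6\beta$. Consider the event that some set of $w\leq\alpha n$ vertices spans at least $w+\alpha n/50$ edges. Choose the set, and then the node slots of these edges. The probability of the event is at most
\[
\sum_{1\leq w\leq\alpha n}\Big(\frac{e(n+m)}w\Big)^w2^{\Delta\alpha n}\Big(\frac{\Delta w}N\Big)^{w+\alpha n/50}
\leq n\,(C\alpha^{1/50})^{\alpha n},
\]
with $C=C(d,k)$. This is exponentially small when $\alpha$ is small. Assume that the event does not occur.

Suppose that $S$ supports a set $S'$ of size $\lceil3\beta n/4\rceil$. Choose five witnessing edges at each vertex of $S'$, and let $D$ be the set of their other ends. The set $W=S\cup S'\cup D$ has size at most $\beta n+6|S'|\leq\alpha n$.

A vertex of $D$ that meets $j\geq1$ chosen edges has at least $\max(2,j)\geq1+j/2$ edges to $S\cup S'$. So $W$ spans at least $|D|+\frac52|S'|$ edges. This exceeds $|W|$ by at least
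\[
\tfrac32|S'|-\beta n\geq\beta n/8>\alpha n/50,
\]
which is a contradiction.
\end{proof}

\subsection{End of the proof}

Fix $\beta$ small enough for Lemma~\ref{lem:exp}, and such that
\[
U+2\Delta^2\beta\leq\tfrac1{10},\qquad M+2\Delta^2\beta\leq\tfrac56.
\]
Put $\eta=\beta/(4(\Delta+1))$. None of these constants depends on $T$. The conclusions of Lemmas~\ref{lem:exc} and~\ref{lem:exp} hold together with probability at least $1-e^{-\delta n}$, for some $\delta>0$. Assume that they hold.

Let $S$ be the set of vertices on the tolerant side that have a flagged slot in one of their rounds. Let $S^+$ be the corresponding set in their next round. A vertex of $S^+$ has just received at least five bad letters. Each came from an exceptional slot or from a flagged slot. In the second case, the sending vertex had received a bad letter at another slot, and that letter came from an exceptional slot or from a vertex of $S$.

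So all but at most $(\Delta+1)\eta n=\beta n/4$ vertices of $S^+$ are supported by $S$. Thus $|S|\leq\beta n$ implies $|S^+|\leq\beta n$. The first round has no flags, so the induction starts from $S=\emptyset$, and the bound holds in every round.

A round of the tolerant side therefore has at most $(\Delta\beta+\eta)n$ bad slots. A round of the other side has at most $(\Delta(\Delta\beta+\eta)+\eta)n$. In every round, the fraction of bad slots is at most $2\Delta^2\beta$.

In round $f^t$, the record of a slot contains the spin $x_i^t$ that it received. This spin is therefore constant on each class. Every class that is not bad has absolute bias at most $U$, so
\[
|e(\bx^t)|=\Big|\frac1N\sum_{(i,a)}x_i^tf^t_{a\to i}\Big|\leq U+2\Delta^2\beta\leq\frac1{10}.
\]
In round $x^t$, the record contains $x_i^s$ for every $s<t$. In the same way,
\[
|q(\bx^s,\bx^t)|=\Big|\frac1N\sum_{(i,a)}x_i^sx_i^t\Big|\leq M+2\Delta^2\beta\leq\frac56.
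\]
This proves Theorem~\ref{thm:finite}. \qed

\begin{thebibliography}{99}
\bibitem{MBZ} A. Maier, F. Behrens and L. Zdeborová, Dynamical cavity method for hypergraphs and its application to quenches in the $k$-XOR-SAT problem, arXiv:2412.14794 (2024).
\bibitem{Hatchett} J. P. L. Hatchett et al., Parallel dynamics of disordered Ising spin systems on finitely connected random graphs, J. Phys. A 37, 6201 (2004).
\bibitem{Neri} I. Neri and D. Bollé, The cavity approach to parallel dynamics of Ising spins on a graph, J. Stat. Mech. P08009 (2009).
\bibitem{KM} Y. Kanoria and A. Montanari, Majority dynamics on trees and the dynamic cavity method, Ann. Appl. Probab. 21, 1694--1748 (2011).
\bibitem{BDCM} F. Behrens, B. Hudcová and L. Zdeborová, Backtracking dynamical cavity method, Phys. Rev. X 13, 031021 (2023).
\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu, Marginal dynamics of probabilistic cellular automata on trees, arXiv:2510.22533 (2025).
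\bibitem{Jankola} M. Jankola, F. Behrens, C. Koller and L. Zdeborová, Minority takeover in majority dynamics: searching for rare initializations via the history passing algorithm, arXiv:2512.16021 (2025).
\bibitem{DP} B. Derrida and Y. Pomeau, Random networks of automata: a simple annealed approximation, Europhys. Lett. 1, 45--49 (1986).
\bibitem{BC} C. Bordenave and P. Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs, Probab. Theory Relat. Fields 163, 149--222 (2015).
\bibitem{SS} M. Sipser and D. A. Spielman, Expander codes, IEEE Trans. Inf. Theory 42, 1710--1722 (1996).
\bibitem{GO} E. Goles and J. Olivos, Periodic behaviour of generalized threshold functions, Discrete Math. 30, 187--189 (1980).
\end{thebibliography}

\end{document}
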